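\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short solution of the singular bivariate quartic tracial moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bivariate quartic tracial moment problem asks when numbers indexed by the words of length at most four in two noncommuting letters are averaged traces of these words at pairs of real symmetric matrices. For a singular moment matrix $\cM_2$, Bhardwaj and Zalar settled existence and found the minimal measures up to rank 5. They also reduced three of the four cases of rank 6 to linear matrix inequalities with a rank condition. We give a short proof of this classification. One commutator identity leads to all the normal forms, and one extremal choice treats the three cases of rank 6 together. The only substantial result we import is Hilbert's theorem on ternary quartics. The proof shows that the rank condition is redundant. A supplementary argument shows that atoms of size at most 2 also suffice in the fourth case, $Y^2=1$.
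\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

The truncated moment problem asks whether finitely many given numbers are moments of a positive measure. Its singular quartic case in the plane was solved by Curto and Fialkow \cite{CF02}. In the tracial version, due to Burgdorf and Klep \cite{BK10,BK12}, points are replaced by tuples of symmetric matrices, and values of monomials by traces of words.

The singular bivariate quartic tracial problem was analyzed by Bhardwaj and Zalar \cite{BZ18}. They reach normal forms through a nested case analysis and describe the atoms by block matrix computations. They then treat each normal form separately, using determinants, the Curto--Fialkow solution and, at one point, computer algebra. Their sequel \cite{BZ21} builds on these normal forms and atoms. It adds a third case of rank 6 and recasts rank 5, in every degree, as a univariate moment problem. We know of no other proof. The aim of this paper is a short proof that assumes nothing from these two articles.

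\subsection{Bivariate quartic tracial moment problem}

A \textbf{sequence} is a family $\beta=(\beta_w)_{|w|\le4}$ of real numbers, indexed by words in $X,Y$, that is invariant under cyclic permutations and under the reversal $w\mapsto w^*$. It is \textbf{normalized} if $\beta_1=1$, and \textbf{even} if its moments of degrees 1 and 3 vanish. It is \textbf{commutative (cm)} if $\beta_{X^2Y^2}=\beta_{XYXY}$, and \textbf{noncommutative (nc)} otherwise.

An \textbf{atom} of size $t$ is a pair of real symmetric $t\times t$ matrices, taken up to orthogonal equivalence. Atoms of size 1 are \textbf{points}. A \textbf{measure} for $\beta$ consists of finitely many distinct atoms $(A_i,B_i)$ and weights $\lambda_i>0$ with
$$\beta_w=\sum_i\lambda_i\Tr w(A_i,B_i)\qquad(|w|\le4),$$
where $\Tr$ is the normalized trace. Its \textbf{type} is $(n_1,\dots,n_s)$, where $n_j$ counts the atoms of size $j$ and $n_s\neq0$. It is \textbf{minimal} if $(s,n_s,\dots,n_1)$ is lexicographically least among the measures for $\beta$.

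The \textbf{moment matrix} of $\beta$ is the $7\times7$ matrix $\cM_2=\cM_2(\beta)=(\beta_{v^*w})_{|v|,|w|\le2}$. It \textbf{satisfies the relation} $p=q$ if the coefficient vector of $p-q$ is in its kernel. An extension of $\beta$ to words of length at most 6, with the same invariances, has a moment matrix $\cM_3$. This is a \textbf{flat extension} if it has the same rank as $\cM_2$.

For a positive definite $2\times2$ matrix $G=(g_{ij})$ we define the atom
\begin{equation}\label{SG}
S_G=\left(\sqrt{g_{11}}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\
\frac1{\sqrt{g_{11}}}\begin{pmatrix}g_{12}&\sqrt{\det G}\\ \sqrt{\det G}&-g_{12}\end{pmatrix}\right),
\end{equation}
and we write $\beta^G$ for its sequence.

\subsection{Results}

A measure can exist only if $\cM_2$ is positive semidefinite (psd), so we assume this. The following theorem is the classification of \cite[\S1.3]{BZ18}, in the detailed form given there in Sections 3, 4, 6 and 7. It also includes the criterion for $Y^2-X^2=1$ from \cite{BZ21}.

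\begin{theorem}\label{main}
Let $\beta$ be a normalized nc sequence whose moment matrix $\cM_2$ is psd of rank $r$.
\begin{enumerate}
\item If $r\le3$, then $\beta$ has no measure.

\item If $r=4$, the following are equivalent:
\begin{enumerate}
\item $\beta$ has a measure;
\item $\cM_2$ has a flat extension $\cM_3$;
\item for some $a_1,a_2,a_3,u,v\in\RR$, the matrix $\cM_2$ satisfies
$$X^2=a_1+2uX,\qquad XY+YX=a_2+2vX+2uY,\qquad Y^2=a_3+2vY.$$
\end{enumerate}
The minimal measure is then unique. Its only atom is $(uI,vI)+S_G$, where $g_{11}=a_1+u^2$, $g_{12}=\frac{a_2}2+uv$ and $g_{22}=a_3+v^2$.

\item Let $r=5$. If $\beta$ has a measure, then after an affine linear transformation $\cM_2$ satisfies $XY+YX=0$ and one of
$$\text{Case 1: }X^2+Y^2=1,\quad\text{Case 2: }Y^2=1,\quad\text{Case 3: }Y^2-X^2=1,\quad\text{Case 4: }Y^2=X^2.$$
For $\cM_2$ in one of these forms, a measure exists if and only if
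\begin{gather}
\beta_X=\beta_{X^3}=0\ \text{ in Cases 2--4},\qquad \beta_Y=0\ \text{ in Case 4},\label{odd}\\
|\beta_X|+|\beta_Y|<1,\qquad
\beta_{X^4}\ge c:=|\beta_X|+\frac{(\beta_{X^2}-|\beta_X|)^2}{1-|\beta_X|-|\beta_Y|}.\label{ineq}
\end{gather}
Suppose this holds, and let $k$ of the two moments $\beta_X,\beta_Y$ be nonzero. If $\beta_{X^4}=c$, then $k\ge1$ and the minimal measure is unique, of type $(k,1)$. If $\beta_{X^4}>c$, the minimal measures are as follows.
$$\begin{array}{l|ccccc}
&\text{Case 1, }k=0&\text{Case 1, }k=1&\text{Case 1, }k=2&\text{Cases 2, 3}&\text{Case 4}\\ \hline
\text{type}&(2,1)&(2,1)&(3,1)&(2,1)&(1,1)\\
\text{number}&2&1&2&1&1
\end{array}$$

\item Let $r=6$. If $\beta$ has a measure, then after an affine linear transformation $\cM_2$ satisfies one of
$$X^2+Y^2=1,\qquad XY+YX=0,\qquad Y^2-X^2=1,\qquad Y^2=1.$$
For $\cM_2$ satisfying one of the first three relations, the following are equivalent:
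\begin{enumerate}
\item $\beta$ has a measure;
\item $\beta$ has a measure of type $(n,1)$ for some $n$;
\item for some $\xi>0$ and $G\succ0$, the sequence $\beta-\xi\beta^G$ is cm and has a psd moment matrix;
\item there is a cm sequence $\gamma$, with the same moments of degrees 1 and 3 as $\beta$, such that
$$\cM_2(\gamma)\succeq0,\qquad \cM_2-\cM_2(\gamma)\succeq0,\qquad (\cM_2-\cM_2(\gamma))|_{\{X,Y\}}\succ0.$$
\end{enumerate}
These conditions hold whenever $\beta$ is even. There is then a measure of type $(3,1)$ for the second relation, and of type $(4,1)$ for the first and third.
\end{enumerate}
\end{theorem}

Part (4) is stronger than the earlier criteria, which also impose a rank-to-variety condition in (c) and (d). Remarks \ref{rem5} and \ref{rem6} match our statements with those of \cite{BZ18} and record two small corrections. The separate study of flat extensions in rank 6 \cite[\S8]{BZ18} is not revisited.

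Two arguments account for most of the saving. First, the relations of $\cM_2$, viewed as conics, have a common center that can be read off from the commutator (Lemma \ref{center}). Parts (1) and (2) and all the normal forms follow from this by linear algebra. Second, a measure for an even sequence is found by repeatedly choosing the square that makes the largest angle with $1$ (Proposition \ref{even}). This step does not depend on the relations, and it replaces the separate computations of \cite[\S7]{BZ18} and \cite[\S3]{BZ21}.

Several other ideas are borrowed. From \cite{BZ18} we take the use of affine transformations, the observation that only points carry odd moments, the subtraction of the masses $|\beta_X|$ and $|\beta_Y|$, and the plan of treating even sequences first. The passage to one variable in rank 5 comes from \cite{BZ21}. The argument with central elements in Proposition \ref{atoms} is standard for pairs of operators bound by a quadratic relation, which are classified in \cite{OS89}. Removing rank-one terms on the boundary of a quadratic cone is in the spirit of \cite{SZ03,FN10}, and Hilbert's theorem is applied to moments in \cite{FN10}.

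\subsection{Reader's guide}

Section \ref{prel} contains the notation and two lemmas. Section \ref{sec4} treats rank at most 4. Section \ref{reduc} gives the normal forms and the atoms for ranks 5 and 6, and Sections \ref{sec5} and \ref{sec6} finish the proof of Theorem \ref{main}. Section \ref{sec7} is an independent supplement on the relation $Y^2=1$.

\section{Preliminaries}\label{prel}

\subsection{Riesz functional and relations}

Let $L$ be the linear functional with $L(w)=\beta_w$. Then $\cM_2$ is the Gram matrix of the form $\ip pq=L(p^*q)$ on polynomials of degree at most 2. We denote its kernel by $\cN$. If $\beta$ has a measure, then
$$\ip pp=\sum_i\lambda_i\Tr\big(p(A_i,B_i)^tp(A_i,B_i)\big).$$
So $\cM_2$ is psd and every element of $\cN$ vanishes at every atom. For the same reason the measure generates a psd extension $\cM_3$.

Write $[p,q]=pq-qp$, and put
$$Z=\tfrac12(XY+YX),\qquad K=\tfrac12[X,Y],\qquad \Gamma=\cM_2|_{\{X,Y\}},\qquad \Delta=\tfrac12(\beta_{X^2Y^2}-\beta_{XYXY}).$$
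Expanding gives
\begin{equation}\label{delta}
\ip KK=\Delta=\ip{X^2}{Y^2}-\ip ZZ.
\end{equation}
If $q=q^*$, then $L(qK)=L((qK)^*)=-L(qK)$. Thus $K$ is orthogonal to $1,X,Y,X^2,Z,Y^2$. For an nc sequence with psd $\cM_2$ we conclude that $\Delta>0$ and that $\cN$ lies in the span of these six polynomials.

An invertible affine substitution $\phi$ of the variables replaces $L$ by $p\mapsto L(p\circ\phi)$. It changes moment matrices by a congruence, multiplies $K$ by a nonzero scalar, and maps measures bijectively to measures of the same type. We use such substitutions freely.

\subsection{The common center}

\begin{lemma}\label{center}
Let $\beta$ be a normalized nc sequence with a psd extension $\cM_3$. After a translation of the variables,
\begin{equation}\label{centered}
\cN\subseteq\big\{Q-L(Q): Q\in\Span\{X^2,Z,Y^2\}\big\}.
\end{equation}
In particular, $\dim\cN\le3$, and $\Gamma\succ0$ in the translated variables.
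\end{lemma}

\begin{proof}
Translations fix $K$, and $L(K^2)=-\Delta\ne0$. So we can translate to achieve $L(K^2X)=L(K^2Y)=0$. Let $q=aX^2+2bZ+cY^2+dX+eY+f\in\cN$. The Leibniz rule gives
$$[q,Y]=K\ell+\ell K,\qquad\text{where }\ell=2aX+2bY+d.$$
Since $\cM_3$ is psd and $\ip qq=0$, the polynomial $q$ is orthogonal to the cubic $[Y,K]$. By cyclic invariance,
$$0=L\big(q\,[Y,K]\big)=L\big(K\,[q,Y]\big)=2L(K^2\ell)=-2d\Delta.$$
Hence $d=0$, and $e=0$ by symmetry. Finally, $L(q)=\ip1q=0$ determines $f$.
\end{proof}

\subsection{Atoms of size two}

An atom is \textbf{irreducible} if its matrices have no nontrivial common invariant subspace. Every atom is an orthogonal direct sum of irreducible ones, so every measure can be refined to one with irreducible atoms. An atom of size 2 is irreducible exactly when its matrices do not commute. A measure for an nc sequence contains a noncommuting atom. Hence, if such a sequence has a measure of type $(n,1)$, each of its minimal measures consists of points and one irreducible atom of size 2.

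\begin{lemma}\label{two}
Suppose $X^2,Z,Y^2$ take scalar values $g_{11},g_{12},g_{22}$ at an irreducible atom $(A,B)$. Then either $(A,B)$ is a point, or $G=(g_{ij})\succ0$ and $(A,B)=S_G$.
\end{lemma}

\begin{proof}
If $h$ is an eigenvector of $A$, then $\Span\{h,Bh\}$ is invariant, because $ABh=2g_{12}h-BAh$ and $B^2h=g_{22}h$. So the size is at most 2. Suppose it is 2, and let $(s,t)\ne0$. The matrix $sA+tB$ is not scalar, but its square is the scalar $(s,t)G(s,t)^t$. Its eigenvalues are therefore $\pm\lambda\neq0$. Thus $G\succ0$ and $A,B$ are traceless. Diagonalize $A$ as in \eqref{SG}. Then $G$ determines $B$ up to the sign of the off-diagonal entry, and conjugation by $\diag(1,-1)$ changes this sign.
\end{proof}

Let $\cE=\Span\{1,X^2,Z,Y^2\}$. The restriction of $\ip\cdot\cdot$ to $\cE$ determines all moments of even degree. We regard $q\in\cE$ as an affine function $q(G)$ of a symmetric $2\times2$ matrix, by substituting $g_{11},g_{12},g_{22}$ for $X^2,Z,Y^2$. For $G\succeq0$ define the measure
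$$\sigma_G=\delta_{S_G}\quad\text{if }G\succ0,\qquad\qquad \sigma_G=\tfrac12(\delta_p+\delta_{-p})\quad\text{if }G=pp^t,\ p\in\RR^2.$$
Each $q\in\cE$ takes the scalar value $q(G)$ at the atoms of $\sigma_G$, and the rotation by $\pi/2$ conjugates $S_G$ to $-S_G$. Therefore
\begin{equation}\label{sigma}
\text{the sequence of $\sigma_G$ is even, and its form on $\cE$ is }\ip q{q'}=q(G)\,q'(G).
\end{equation}
In particular, this sequence has $\Gamma=G$ and $\Delta=\det G$.

\section{Solution for $\cM_2$ of rank at most 4}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
Part (1) is the bound $\dim\cN\le3$ of Lemma \ref{center}.

Let $r=4$. A flat extension of a psd matrix is psd, so the lemma applies under either (a) or (b). As $\dim\cN=3$, the inclusion \eqref{centered} is an equality. So after a translation $\cM_2$ satisfies relations
\begin{equation}\label{r4}
X^2=g_{11},\qquad Z=g_{12},\qquad Y^2=g_{22}.
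\end{equation}
Written in the variables $X-u$ and $Y-v$, these are exactly the relations in (c).

Conversely, assume (c) and translate to obtain \eqref{r4}. Then $G=\Gamma\succeq0$, and $\det G=\Delta>0$ by \eqref{delta}. Pairing \eqref{r4} with $X$ and $Y$ gives
$$\beta_{X^2Y}=g_{11}\beta_Y=g_{12}\beta_X,\qquad \beta_{XY^2}=g_{22}\beta_X=g_{12}\beta_Y,\qquad \beta_{X^3}=g_{11}\beta_X,\qquad\beta_{Y^3}=g_{22}\beta_Y.$$
Since $\det G\ne0$, we get $\beta_X=\beta_Y=0$, and so $\beta$ is even. By \eqref{r4} and \eqref{sigma}, $\beta=\beta^G$. This proves (a). The extension $\cM_3$ generated by $S_G$ is a Gram matrix of $2\times2$ matrices, so its rank is at most 4. This proves (b). A minimal measure consists of one irreducible atom of size 2 satisfying \eqref{r4}, and by Lemma \ref{two} this atom is $S_G$.
\end{proof}

\begin{remark}
This remark is not used later. Positivity does not imply (c). Take
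$$\beta_1=\beta_{X^2}=\beta_{Y^2}=\beta_{X^2Y^2}=\beta_{Y^4}=1,\qquad\beta_{X^2Y}=\tfrac12,\qquad\beta_{X^4}=\tfrac54,\qquad\beta_{XYXY}=-\tfrac12,$$
and let the moments of all other cyclic classes be 0. Then $1,X,Y,K$ are orthogonal with positive norms, and $\cN$ is spanned by $R_1=X^2-1-\frac12Y$, $R_2=Z-\frac12X$ and $R_3=Y^2-1$. So $\cM_2$ is psd of rank 4, and (c) fails.

This $\beta$ is not even a limit of sequences with measures. If it were, then in the noncommutative $L^p$-norms of those measures, $X$ and $Y$ would be bounded in $L^4$, and each $R_i$ would tend to 0 in $L^2$. H\"older's inequality would give $K=[R_1,X]\to0$ in $L^{4/3}$, and then $\frac34X=(K+R_2)(Y+\frac12)-XR_3\to0$ in $L^1$. This contradicts $\|X\|_2^3\le\|X\|_1\|X\|_4^2$, because $\|X\|_2\to1$. Hence sequences close to $\beta$ with positive definite $\cM_2$ have no measure. This conflicts with the solution of the nonsingular case stated in \cite{BK10}, on which we do not rely.
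\end{remark}

\section{Ranks 5 and 6: reductions and atoms}\label{reduc}

In this section we derive the normal forms and determine the irreducible atoms that satisfy them.

\begin{proposition}
If $r\in\{5,6\}$ and $\beta$ has a measure, then an affine linear transformation brings $\cM_2$ to one of the forms listed in Theorem \ref{main} (3), (4).
\end{proposition}

\begin{proof}
By Lemma \ref{center} we may assume \eqref{centered} and $\Gamma\succ0$. Linear substitutions preserve both properties, and they act on the argument $G$ of $q(G)$ by congruence. If $r=6$, diagonalize the quadratic part of the only relation. If $r=5$, then $\cN$ is the space of affine functions vanishing on some line $\Gamma+\RR D$. Diagonalize $\Gamma$ and $D$ simultaneously, so that $Z\in\cN$. In both ranks we now have a relation
$$aX^2+bY^2=f,\qquad (a,b)\ne0,\qquad f=a\beta_{X^2}+b\beta_{Y^2}.$$
Rescaling and exchanging the variables preserves $Z=0$. If $ab\ge0$, we may take $a,b\ge0$. Then $f>0$, and we reach $X^2+Y^2=1$ or $Y^2=1$. If $ab<0$, we reach $Y^2-X^2=1$ or $Y^2=X^2$. For $r=6$, the last relation becomes $Z=0$ in the variables $X+Y$ and $X-Y$.
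\end{proof}

\begin{proposition}\label{atoms}
An irreducible atom satisfying $Z=0$ or $Y^2=1\pm X^2$ is a point or one of the atoms $S_G$.
\end{proposition}

\begin{proof}
We have the identities
$$[X,2Z]=[X^2,Y],\qquad [2Z,Y]=[X,Y^2].$$
The left sides vanish if $Z=0$, and the right sides vanish if $Y^2=1\pm X^2$. In either case the values of $X^2,Z,Y^2$ commute with both matrices of the atom. These values are symmetric and their eigenspaces are invariant, so they are scalar. Lemma \ref{two} now applies.
\end{proof}

\section{Solution for $\cM_2$ of rank 5}\label{sec5}

All four cases amount to prescribing three moments on an interval.

\begin{proof}[Proof of Theorem \ref{main} (3)]
The relations are $Z=0$ and $Y^2=\varepsilon+\eta X^2$, where $(\varepsilon,\eta)=(1,-1),(1,0),(1,1),(0,1)$ in Cases 1--4. Let $J=[0,1]$ in Case 1 and $J=[0,\infty)$ otherwise. By Proposition \ref{atoms}, at an irreducible atom satisfying the relations, $X^2$ takes a scalar value $t\in J$. The atoms are:
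\begin{itemize}
\item over an interior $t$, the atom $S_{\diag(t,\varepsilon+\eta t)}$;
\item over $t=0$, the points $(0,\pm1)$ in Cases 1--3 and the point $(0,0)$ in Case 4;
\item over $t=1$ in Case 1, the points $(\pm1,0)$.
\end{itemize}
Only the points contribute to odd moments, so \eqref{odd} is necessary. We assume it from now on.

\smallskip\noindent\textbf{Step 1: passage to $J$.}
Let $\mu$ be a measure made of these atoms, and let $\nu$ be its image on $J$. Modulo the relations, $\cE$ is spanned by $1$ and $X^2$. So $\mu$ has the required even moments exactly when $\nu$ has moments $1,\beta_{X^2},\beta_{X^4}$ in degrees $0,1,2$.

For any sequence, the relations force $\beta_{X^2Y}=\beta_{XY^2}=0$ and $\beta_{Y^3}=\varepsilon\beta_Y$, and in Case 1 also $\beta_{X^3}=\beta_X$. So $\mu$ has the required odd moments exactly when its first moments are $\beta_X,\beta_Y$. This means
$$\mu\{(0,\pm1)\}=\tfrac12(\nu\{0\}\pm\beta_Y)\ \text{ in Cases 1--3},\qquad \mu\{(\pm1,0)\}=\tfrac12(\nu\{1\}\pm\beta_X)\ \text{ in Case 1}.$$
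Put $\rho=\nu-|\beta_Y|\delta_0-|\beta_X|\delta_1$. Then $\mu\mapsto\rho$ is a bijection from the measures for $\beta$ with irreducible atoms onto the finitely atomic positive measures on $J$ with moments
$$m_0=1-|\beta_X|-|\beta_Y|,\qquad m_1=\beta_{X^2}-|\beta_X|,\qquad m_2=\beta_{X^4}-|\beta_X|.$$

\smallskip\noindent\textbf{Step 2: existence.}
Condition \eqref{ineq} says that $m_0>0$ and $m_0m_2\ge m_1^2$. By \eqref{delta}, $\varepsilon m_1+\eta m_2=\Delta>0$. So $\rho\ne0$, and \eqref{ineq} is necessary by the Cauchy--Schwarz inequality.

Conversely, assume \eqref{ineq}. In Case 1 we have $m_1>m_2\ge m_1^2/m_0$, so $0<m_1<m_0$. In the other cases $m_1=\beta_{X^2}>0$, because $X\notin\cN$. Thus $m_1/m_0$ and $m_2/m_1$ are interior points of $J$.

If $m_0m_2=m_1^2$, the only solution is $\rho=m_0\delta_{m_1/m_0}$. If $m_0m_2>m_1^2$, no solution is a single point mass. Exactly one solution is then supported on $0$ and one interior point, namely
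$$\rho=\Big(m_0-\frac{m_1^2}{m_2}\Big)\delta_0+\frac{m_1^2}{m_2}\,\delta_{m_2/m_1}.$$
In Case 1, the reflection $t\mapsto1-t$ preserves $m_0$, $m_1-m_2$ and $m_0m_2-m_1^2$. So in that case there is also exactly one solution supported on $1$ and one interior point.

\smallskip\noindent\textbf{Step 3: minimal measures.}
By Step 2, a minimal measure corresponds to a $\rho$ with exactly one interior atom. If $\rho$ charges no endpoint, then $\mu$ has $k$ points. This is the situation when $\beta_{X^4}=c$. There $k=0$ is impossible, as it would give the third relation $X^2=\beta_{X^2}$.

If $\beta_{X^4}>c$, then $\rho$ must charge an endpoint, and any one endpoint suffices. Charging $0$ adds one point to $\mu$ if $\beta_Y\ne0$ or in Case 4, and two points otherwise. Charging $1$ in Case 1 adds one point if $\beta_X\ne0$, and two otherwise. So the minimal measures correspond to the endpoints that add the fewest points. This gives the table.
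\end{proof}

\begin{remark}\label{rem5}
Part (3) covers \cite[Theorems 6.5, 6.8, 6.11, 6.14]{BZ18}. In Case 1, Step 2 uses positivity only through $\Delta>0$, that is, $\beta_{X^4}<\beta_{X^2}$. Together with \eqref{ineq} and the consequence $0<m_1<m_0$, this is the system in \cite[Theorem 6.5]{BZ18}. The statement of that theorem lists two minimal measures for $k=2$, $\beta_{X^4}=c$, and omits $k=1$, $\beta_{X^4}>c$. Our count agrees with Claim 4 of its proof.
\end{remark}

\section{Solution for $\cM_2$ of rank 6}\label{sec6}

\subsection{Even sequences}

The next proposition assumes no relation and no normalization.

\begin{proposition}\label{even}
Let $\beta$ be an even nc sequence with $\Gamma\succ0$ and with $\cM_2$ psd of rank $r$. Then $\beta$ has a measure $\sum_{i=0}^{r-4}\lambda_i\sigma_{G_i}$, where $G_0\succ0$ and the other $G_i$ are singular.
\end{proposition}

\begin{proof}
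The spaces $\cE$, $\Span\{X,Y\}$ and $\RR K$ are mutually orthogonal. So $\cN\subseteq\cE$, and $V=\cE/\cN$ is a Euclidean space of dimension $r-3$. For nonzero $\ell,\ell'\in\Span\{X,Y\}$ we have
\begin{equation}\label{acute}
\ip1{\ell^2}>0,\qquad \ip{\ell^2}{\ell'^2}=\ip{\ell\ell'}{\ell\ell'}>0.
\end{equation}
The first inequality is $\Gamma\succ0$. It shows that $\ell^2\ne0$ in $V$, which gives the second for proportional $\ell,\ell'$. For independent $\ell,\ell'$, the product $\ell\ell'$ has a nonzero component along $K$.

We use induction on $\dim V$. If $\dim V=1$, then $X^2,Z,Y^2$ are multiples of $1$ in $V$. By \eqref{sigma}, $\beta_1\sigma_{\Gamma/\beta_1}$ is then a measure for $\beta$.

Let $\dim V>1$. Choose $\ell_0\neq0$ that minimizes $\ip1{\ell^2}/\|\ell^2\|$, a continuous function of the direction of $\ell$. Write $1=f+e$ in $V$, where $f$ is a positive multiple of $\ell_0^2$ and $e\perp\ell_0^2$. The minimum equals $\|f\|$, so for every $\ell$,
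\begin{equation}\label{key}
\ip e{\ell^2}=\ip1{\ell^2}-\ip f{\ell^2}\ge\|f\|\,\|\ell^2\|-\|f\|\,\|\ell^2\|=0.
\end{equation}
Moreover $e\ne0$. Otherwise the minimum would be $\|1\|$, every $\ell^2$ would be a multiple of $1$, and $\dim V$ would be 1.

Since $\ip e1=\|e\|^2$, there is a symmetric matrix $G$ with $\ip eq=\|e\|^2q(G)$ for all $q\in\cE$. It is psd by \eqref{key}, and singular because $e\perp\ell_0^2$. Subtract from $\beta$ the even cm sequence of $\|e\|^2\sigma_G$. This leaves $\Delta$ unchanged. By \eqref{sigma}, the form on $\cE$ becomes
\begin{equation}\label{drop}
\ip q{q'}-\frac{\ip eq\,\ip e{q'}}{\|e\|^2},
\end{equation}
which is psd of rank $\dim V-1$. The new value of $L(\ell^2)$ is $\ip{1-e}{\ell^2}=\ip f{\ell^2}$, and this is positive for $\ell\neq0$ by \eqref{acute}. So the induction hypothesis applies to the difference.
\end{proof}

\subsection{General sequences}

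Hilbert \cite{Hil88} proved that every nonnegative real ternary quartic form is a sum of squares of quadratic forms. We use its standard dual form.

\begin{lemma}\label{hilbert}
Let $\gamma$ be a cm sequence with $\cM_2(\gamma)\succeq0$. Then $\gamma=\gamma'+\gamma''$, where $\gamma'$ has a (possibly empty) measure made of points, and $\gamma''$ is a cm sequence that vanishes in degrees at most 3 and has a psd moment matrix.
\end{lemma}

\begin{proof}
Homogenizing with a variable $z$ turns $\gamma$ into a functional on ternary quartic forms. It is nonnegative on squares, hence on all nonnegative forms. The evaluations at points of the unit sphere form a compact set, and all take the value 1 at $(x^2+y^2+z^2)^2$. So they generate a closed convex cone, which contains $\gamma$ by the separation theorem. The points with $z\ne0$ give $\gamma'$, and those with $z=0$ give $\gamma''$.
\end{proof}

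\begin{proof}[Proof of Theorem \ref{main} (4)]
(a)$\Rightarrow$(b). By Proposition \ref{atoms}, $\beta$ has a measure made of points and at least one atom $S_G$. The sequence generated by its atoms of size 2 satisfies the hypotheses of Proposition \ref{even}. So these atoms can be replaced by points and a single atom of size 2.

(b)$\Rightarrow$(c). The atom of size 2 is irreducible, so it is some $S_G$ by Proposition \ref{atoms}. Let $\xi$ be its weight.

(c)$\Rightarrow$(d). Take $\gamma=\beta-\xi\beta^G$.

(d)$\Rightarrow$(a). Write $\gamma=\gamma'+\gamma''$ as in Lemma \ref{hilbert}. The sequence $\beta-\gamma'=(\beta-\gamma)+\gamma''$ is even and nc. Its moment matrix is psd, and is positive definite on $\Span\{X,Y\}$. By Proposition \ref{even} it has a measure, and we add the points that represent $\gamma'$.

Finally, let $\beta$ be even. The only relation is quadratic, so $\Gamma\succ0$. Proposition \ref{even} gives a measure built from $\sigma_{G_0},\sigma_{G_1},\sigma_{G_2}$. The three matrices are distinct, because the form on $\cE$ has rank 3. For $Y^2=1\pm X^2$ the origin cannot be an atom, so the type is $(4,1)$.

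For $Z=0$, the functional $q\mapsto q(0)$ is defined on $V=\cE/\RR Z$, so it equals $\ip e\cdot$ for some $e\ne0$. Subtracting the sequence of $\|e\|^{-2}\sigma_0$ keeps $\Gamma$ and $\Delta$, and changes the form on $\cE$ to \eqref{drop}. We apply Proposition \ref{even} to the difference, which has rank 5. This gives a measure for $\beta$ with $G_2=0\ne G_1$, which has type $(3,1)$.
\end{proof}

\begin{remark}\label{rem6}
Part (4) yields the criteria of \cite[Theorems 7.5, 7.8, Corollaries 7.6, 7.9]{BZ18} as follows.
\begin{enumerate}
\item Starting from (a), we obtained (c) and (d) with a cm part that has a measure. So one may add to (c) or (d) any necessary condition for this, such as the rank-to-variety condition.

\item A psd summand of $\cM_2$ inherits its relation. Hence $S_G$ in (c) satisfies the relation, and $\cM_2(\gamma)$ in (d) is the five-parameter pencil $L(a,b,c,d,e)$ of \cite{BZ18}. In (c), the matrix $\cM_2(\beta-s\beta^G)$ has kernel $\cN$ for $0\le s<\xi$, and $K$ joins the kernel at $s=\xi$. So $\xi$ is the first value at which the rank drops. In (d), positive definiteness on $\{X,Y\}$ implies it on $\{1,X,Y,XY\}$, since $\beta-\gamma$ is even and $XY=Z+K$.

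\item In \cite[Corollary 7.9]{BZ18} the moments $\gamma_1,\gamma_{X^2},\gamma_{Y^2},\gamma_{X^4},\gamma_{Y^4}$ lie strictly between 0 and the corresponding moments of $\beta$. Given the first two inequalities of (d), the upper bounds are equivalent to the third. The lower bounds must be read as weak inequalities. To see this, let $\beta$ be generated by $S_{\diag(3/2,1)}$, $(1,0)$ and $(-2,0)$, so that $\cN=\RR Z$. Then $L(h)=0$ for
$$h=(X^2-\tfrac32)^2+\tfrac74(Y^2-1)^2+2X^3-4X.$$
The trace of $h$ is nonnegative at every $S_G$, equals $(x^2+x-2)^2$ at $(x,0)$, and is positive at $(0,y)$. So no measure for $\beta$ contains a point $(0,y)$. The proof of (d)$\Rightarrow$(a) then forces $\gamma_{Y^2}=\gamma'_{Y^2}=0$.
\end{enumerate}
\end{remark}

\section{Atoms for the relation $Y^2=1$}\label{sec7}

For the fourth relation of rank 6, the size of the atoms was left open in \cite{BZ18}, and it was shown in \cite{BZ21} that size 3 can be avoided. Together with Theorem \ref{main}, the next result shows that atoms of size at most 2 suffice whenever $\cM_2$ is singular. The weights in the proof were suggested by complex interpolation of weighted Schatten norms; compare \cite{RX09}.

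\begin{theorem}
If $\beta$ has a measure and $\cM_2$ satisfies $Y^2=1$, then $\beta$ has a measure with atoms of size at most 2.
\end{theorem}

\begin{proof}
It suffices to replace one noncommuting atom $(A,B)$ with $B^2=I$. We work with the unnormalized trace $\tr$. In a suitable orthonormal basis,
$$A=\begin{pmatrix}\diag(x_i)&C\\C^t&\diag(x'_j)\end{pmatrix},\qquad B=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad C=(c_{ij})\ne0.$$
For $|w|\le4$, expand $\tr w(A,B)$ according to the number of off-diagonal factors. Only the terms with 0, 2 or 4 such factors contribute, so
\begin{equation}\label{expand}
\tr w(A,B)=\sum_iw(x_i,1)+\sum_jw(x'_j,-1)+\sum_{i,j}c_{ij}^2\,h_w(x_i,x'_j)+
\begin{cases}2\tr\big((CC^t)^2\big)&\text{if }w=X^4,\\0&\text{otherwise,}\end{cases}
\end{equation}
where the polynomial $h_w$ depends only on $w$.

Suppose we have numbers $\omega_{ij}>0$, indexed by the pairs with $c_{ij}\ne0$, such that
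\begin{equation}\label{weights}
\sum_j\omega_{ij}\le1,\qquad\sum_i\omega_{ij}\le1,\qquad\sum_{i,j}\frac{c_{ij}^4}{\omega_{ij}}=\tr\big((CC^t)^2\big).
\end{equation}
Give weight $\omega_{ij}$ to the atom
$$\left(\begin{pmatrix}x_i&c_{ij}/\sqrt{\omega_{ij}}\\c_{ij}/\sqrt{\omega_{ij}}&x'_j\end{pmatrix},\begin{pmatrix}1&0\\0&-1\end{pmatrix}\right),$$
weight $1-\sum_j\omega_{ij}$ to $(x_i,1)$, and weight $1-\sum_i\omega_{ij}$ to $(x'_j,-1)$. Applying \eqref{expand} to each of these atoms of size 2 shows that the combination has the same moments as $(A,B)$.

It remains to find the weights. It is enough to obtain $\le$ in the last condition of \eqref{weights}, since we can then shrink all $\omega_{ij}$ by a common factor. Let $C=\sum_ks_ku_kv_k^t$ be a singular value decomposition with all $s_k>0$, and put
$$C(\tau)=\sum_ks_ke^{-\tau s_k^2}u_kv_k^t,\qquad \omega_{ij}=2\int_0^\infty c_{ij}(\tau)^2\,d\tau,\qquad\theta_{ij}=2\int_0^\infty c_{ij}'(\tau)^2\,d\tau.$$
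The row and column sums of $(\omega_{ij})$ are the diagonal entries of the projections
$$2\int_0^\infty C(\tau)C(\tau)^t\,d\tau=\sum_ku_ku_k^t,\qquad 2\int_0^\infty C(\tau)^tC(\tau)\,d\tau=\sum_kv_kv_k^t,$$
so they are at most 1. Also $\sum_{i,j}\theta_{ij}=\sum_ks_k^4=\tr((CC^t)^2)$. Finally, by the Cauchy--Schwarz inequality,
$$c_{ij}^2=-2\int_0^\infty c_{ij}(\tau)\,c_{ij}'(\tau)\,d\tau\le\sqrt{\omega_{ij}\theta_{ij}}.$$
Hence $\omega_{ij}>0$ and $c_{ij}^4/\omega_{ij}\le\theta_{ij}$ whenever $c_{ij}\ne0$. Summing over these pairs completes the proof.
\end{proof}

\end{document}
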